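\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Homeop}{\operatorname{Homeo}^+}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\COL}{COL}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title[Enclosing laminations]{Characterization of Fuchsian groups by enclosing laminations \& the Kleinian problem for two laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baik and Kim proved that a group of circle homeomorphisms is Fuchsian if it preserves three transverse laminations whose gaps are ideal polygons and whose only common endpoints are cusps. We remove the condition on gaps and find the optimal condition on endpoints. It suffices that every point has a rainbow or angel wings in two of the laminations, and that no leaf is non-isolated in two of them. This characterizes all Fuchsian groups except the cocompact triangle groups, which preserve no lamination. For $n$ transverse very full laminations, a non-cusp point may be an endpoint of $n-2$ of them, and $n-1$ is too many. We also answer negatively the question of Baik and Kim whether two laminations force a group to be Kleinian, with counterexamples among fundamental groups of closed aspherical manifolds of every dimension at least four. For finitely generated torsion-free groups, we show that the only obstruction is a non-trivial element with at least two non-isolated fixed points.
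\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and Motivation}
Many surface groups and $3$-manifold groups act on the circle with invariant laminations, as the work of Thurston and Calegari--Dunfield \cite{CD} shows. Baik \cite{Baik} proposed to recover the geometry of a group from the number and the shape of such laminations.

We draw the leaves of a lamination of $S^1$ as chords of the disk. A lamination is \emph{very full} if its gaps are finite-sided ideal polygons, and \emph{quite full} if crowns are allowed too (see Section~\ref{sec:prelim}). Two laminations are \emph{transverse} if they share no leaf. A \emph{cusp point} of $G\le\Homeop(S^1)$ is a point that is the only fixed point of some element of $G$. The group $G$ is \emph{pants-like $\COL_n$} if it preserves $n$ pairwise transverse very full laminations, any two of which share endpoints only at cusp points. We call $G$ \emph{Fuchsian} if it is conjugate in $\Homeop(S^1)$ to a discrete subgroup of $\PSL_2(\RR)$. The following theorem is due to Baik \cite{Baik} for discrete torsion-free groups, and to Baik and Kim in general.

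\begin{thm}[{\cite[Theorems A and B]{BK}}]\label{thm:BK}
A subgroup of $\Homeop(S^1)$ is pants-like $\COL_3$ if and only if it is Fuchsian and is not a triangle group, with or without cusps.
\end{thm}

The hypothesis excludes some very simple configurations. For instance, the lifts of a simple closed geodesic on a closed surface form a lamination whose gaps have Cantor sets of vertices. This suggests our first question. The second one is posed in \cite{BK}.

\begin{ques}\label{q1}
Is a condition on gaps needed in Theorem~\ref{thm:BK}? How much may the endpoint sets overlap?
\end{ques}

\begin{ques}[{\cite[Question 1.1]{BK}}]\label{q2}
Suppose that $G$ preserves two quite full laminations with disjoint endpoint sets. Is $G$ isomorphic to a Kleinian group?
\end{ques}

Earlier results towards Question~\ref{q2} impose more structure. Alonso, Baik and Samperton \cite{ABS} study loose laminations, in which distinct gaps share no vertex. Baik, Jung and Kim \cite{BJK} show that a group preserving a veering pair is a $3$-orbifold group, and that it is Kleinian when the action is cofinite. Under dynamical hypotheses, $3$-manifolds are reconstructed from actions on bifoliated planes in \cite{BWZ,BFM,MT}. See also \cite{CL} for pairs of laminations arising from sphere-filling curves.

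\subsection{Main results}
For a lamination $\Lambda$, let $E(\Lambda)$ be the set of endpoints of its leaves, and let $\Lambda'$ be the closed set of its non-isolated leaves. We write $u_k\uparrow y$ and $v_k\downarrow y$ for strictly monotone convergence to $y$ from the left and from the right.

The lamination $\Lambda$ has a \emph{rainbow} at $y$ if it contains leaves $\{u_k,v_k\}$ with $u_k\uparrow y$ and $v_k\downarrow y$. It has a \emph{left wing} at $y$ if it contains leaves $\{u_k,y\}$ with $u_k\uparrow y$, and a \emph{right wing} if it contains leaves $\{y,v_k\}$ with $v_k\downarrow y$. It has \emph{wings} at $y$ if it has both. Rainbows come from \cite{Baik}, and wings are the angel wings of \cite{BK}. We say that $\Lambda$ \emph{encloses} $y$ if it has a rainbow or wings at $y$.

\begin{defn}
A finite collection $\mathcal C=(\Lambda_1,\dots,\Lambda_n)$ of laminations is \emph{weakly transverse} if $\Lambda_i'\cap\Lambda_j'=\emptyset$ for $i\ne j$. It is \emph{doubly enclosing} if, in addition, every point of $S^1$ is enclosed by $\Lambda_i$ for at least two indices $i$. The group of elements of $\Homeop(S^1)$ preserving every $\Lambda_i$ is denoted by $\Aut(\mathcal C)$.
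\end{defn}

The condition of being doubly enclosing mentions neither gaps nor a group. The members may share isolated leaves, and may even coincide.

\begin{thmx}\label{A}
If $\mathcal C$ is doubly enclosing, then $\Aut(\mathcal C)$ is Fuchsian.
\end{thmx}

\begin{cor}\label{cor:cases}
A group $G\le\Homeop(S^1)$ is Fuchsian if it preserves one of the following:
\begin{enumerate}
\item $n\ge 3$ pairwise transverse very full laminations, such that every point other than a cusp point of $G$ is an endpoint of at most $n-2$ of them;
\item three arbitrary laminations, such that every point is an endpoint of a leaf or a vertex of a gap in at most one of them.
\end{enumerate}
\end{cor}

The case $n=3$ of (1) is \cite[Theorem A]{BK}, of which we obtain a short independent proof. Part (2) applies to the lifts of three simple closed geodesics on a closed surface, any two of which fill. We also get a characterization without exceptions.

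\begin{cor}\label{cor:char}
Let $G\le\Homeop(S^1)$.
\begin{enumerate}
\item $G$ preserves each member of some doubly enclosing collection if and only if $G$ is Fuchsian and is not a cocompact triangle group.
\item $G$ permutes the members of some doubly enclosing collection if and only if $G$ is Fuchsian.
\end{enumerate}
\end{cor}

The next theorem shows that the number two in Theorem~\ref{A} and the bound $n-2$ in Corollary~\ref{cor:cases} are optimal. It also answers Question~\ref{q2} negatively, even for minimal actions of finitely presented torsion-free groups.

\begin{thmx}\label{B}
\begin{enumerate}
\item For every $n\ge2$, there is a non-Fuchsian group preserving $n$ pairwise transverse very full laminations such that every point is an endpoint of at most $n-1$ of them.
\item For every $d\ge4$, there is a closed aspherical $d$-manifold whose fundamental group acts faithfully and minimally on $S^1$, preserving two very full laminations with disjoint endpoint sets. This group is not isomorphic to a Kleinian group.
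\end{enumerate}
\end{thmx}

Finally, we locate the cause of this failure. We say that $\Lambda$ \emph{cleanly encloses} $y$ if it encloses $y$ and $y\notin E(\Lambda')$. A weakly transverse pair is \emph{admissible} if every point is cleanly enclosed by one member or is enclosed by both. Every pants-like $\COL_2$ group, and every group as in Question~\ref{q2}, preserves an admissible pair (Lemma~\ref{lem:spokes}). A non-trivial homeomorphism of $S^1$ is \emph{wild} if its fixed point set has at least two non-isolated points.

\begin{thmx}\label{C}
Suppose that $G\le\Homeop(S^1)$ preserves each member of an admissible pair and has no wild element. Then $G$ acts faithfully and properly discontinuously on $\RR^3$, preserving orientation. If $G$ is also finitely generated and torsion-free, then it is isomorphic to a Kleinian group.
\end{thmx}

No looseness, fullness or interleaving of gaps is assumed here. We do not prove the last assertion for groups with torsion.

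\subsection{Organization}
Section~\ref{sec:prelim} collects elementary facts about laminations. In Section~\ref{sec:main}, we study limits of graphs of homeomorphisms, and prove Theorem~\ref{A} and its corollaries. Theorem~\ref{B} is proved in Section~\ref{sec:examples}, and Theorem~\ref{C} in Section~\ref{sec:pairs}. The Appendix contains a general lemma which turns certain actions on a plane into proper actions on $\RR^3$.

\section{Basic notions and notations for enclosing laminations}\label{sec:prelim}

\subsection{Laminations and convergence groups}
Let $D$ be the closed unit disk and $P$ its interior, regarded as the Klein model of $\HH^2$. For distinct $a,b\in S^1$, the positively oriented open arc from $a$ to $b$ is $(a,b)$, and the \emph{chord} $\{a,b\}$ is identified with a straight segment. Two chords \emph{cross} if they are distinct and meet in $P$. A \emph{lamination} is a non-empty closed set of pairwise non-crossing chords, called \emph{leaves}. If $\{a,b\}$ is a leaf, then $(a,b)$ is a \emph{leaf interval}. A chord lies \emph{under} $(a,b)$ if its endpoints are in $[a,b]$.

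A \emph{gap} is the closure in $D$ of a component of the complement of the leaves in $P$. Its \emph{vertices} are its points on $S^1$, and it is their convex hull. Its \emph{intervals} are the components of the complement of the vertex set in $S^1$. They are leaf intervals, and the corresponding leaves are its \emph{sides}. A \emph{crown} is a gap whose vertices are a monotone bi-infinite sequence together with one further point, the \emph{pivot}, to which the sequence converges in both directions.

A group $G\le\Homeop(S^1)$ is a \emph{convergence group} if every sequence of distinct elements has a subsequence converging to a constant locally uniformly on the complement of a point.

\begin{thm}[\cite{Tukia,Gabai,CJ}]\label{thm:conv}
A subgroup of $\Homeop(S^1)$ is a convergence group if and only if it is Fuchsian.
\end{thm}

\subsection{Some technical lemmas}
We say that a leaf is \emph{free at} its endpoint $x$ if it is a limit of leaves that do not end at $x$. Such a leaf is non-isolated. For very full laminations, the first two parts of the next lemma are in \cite{Baik,BK}.

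\begin{lem}\label{lem:basic}
Let $\Lambda$ be a lamination.
\begin{enumerate}
\item $\Lambda$ has a rainbow at $y$ if and only if $y$ is neither an endpoint of a leaf nor a vertex of a gap. In this case $\Lambda$ cleanly encloses $y$.
\item If $\Lambda$ is very full and $G$-invariant, then it has wings at every cusp point of $G$.
\item If a leaf $\ell$ is free at $x$, then there cannot be leaves ending at $x$ on both sides of $\ell$. In particular, $\Lambda$ does not enclose $x$.
\item Three pairwise disjoint leaf intervals lie in three distinct intervals of exactly one gap, called their \emph{median gap}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Every chord ending at $y$ is crossed by the small leaves of a rainbow at $y$, which gives one direction. Conversely, if $y$ is neither an endpoint nor a vertex, then the radius to $y$ meets leaves at points tending to $y$. The lengths of these leaves tend to zero, since otherwise a limit leaf would end at $y$. A subsequence is a rainbow.

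(2) Let $y$ be the only fixed point of $g\in G$. A small leaf of a rainbow at $y$ would cross its image under $g$. So some leaf ends at $y$, by (1), and its images under the powers of $g$ form wings.

(3) Let $\ell=\{x,x'\}$, and suppose that $\{x,s\}$ and $\{x,t\}$ are leaves with $s\in(x,x')$ and $t\in(x',x)$. A chord close to $\ell$ which does not end at $x$ crosses one of them, a contradiction. So there are no wings at $x$. There is no rainbow by (1).

(4) Call the intervals $I_1,I_2,I_3$. The leaf intervals containing $I_1$ and missing $I_2\cup I_3$ are nested, and their union $J$ is a leaf interval. By maximality, its leaf is not a limit of leaves from the side opposite to $J$. Hence $J$ is an interval of a gap $Q$. Again by maximality, $I_2$ and $I_3$ lie in different intervals of $Q$. Any other gap lies under one interval of $Q$, so one of its own intervals contains at least two of the $I_k$.
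\end{proof}

\begin{lem}\label{lem:spokes}
If $G$ is pants-like $\COL_2$, or preserves two quite full laminations with disjoint endpoint sets, then $G$ preserves each member of an admissible pair.
\end{lem}

\begin{proof}
The first case follows from Lemma~\ref{lem:basic}(1),(2). In the second case, we obtain $\widehat\Lambda_i$ from $\Lambda_i$ by joining the pivot of each crown to its other vertices (compare \cite{BJK}). A chord which is a limit of new chords from distinct crowns crosses no leaf of $\Lambda_i$ and misses the interiors of its gaps, so it belongs to $\Lambda_i$. Hence $\widehat\Lambda_i$ is an invariant very full lamination, and the new leaves are isolated. Thus $\widehat\Lambda_i'\subset\Lambda_i$, and the new pair is weakly transverse. A point outside $E(\Lambda_i)$ either has a rainbow in $\widehat\Lambda_i$, or is a pivot at which all leaves are new and form wings. In both cases it is cleanly enclosed by $\widehat\Lambda_i$.
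\end{proof}

\begin{lem}\label{lem:nearid}
Let $\mathcal C$ be a finite collection such that every point is enclosed by some member. If $f_n\in\Aut(\mathcal C)$ converges to the identity and $I$ is an open arc, then $f_n$ has a fixed point in $I$ for all large $n$.
\end{lem}

\begin{proof}
Every open arc contains a leaf interval of some member. Hence $I$ contains three pairwise disjoint leaf intervals of the same member. Let $Q$ be their median gap, and let $J$ be the interval of $Q$ containing the middle one. Then $\overline J\subset I$. For large $n$, the gap with vertex set $f_n(Q\cap S^1)$ meets the interior of $Q$, so it equals $Q$. As $f_n(J)$ meets $J$, we get $f_n(J)=J$. So $f_n$ fixes the endpoints of $J$.
\end{proof}

\section{Groups with a doubly enclosing collection are convergence groups}\label{sec:main}

\subsection{Limits of graphs}
We use a form of Helly's selection principle. A \emph{monotone curve} is the image in $S^1\times S^1=\RR^2/\ZZ^2$ of a path $t\mapsto(t-s(t),t+s(t))$, where $s$ is $1$-periodic and $1$-Lipschitz. Monotone curves form a compact metric space, by the Arzel\`a--Ascoli theorem. The graph of an element of $\Homeop(S^1)$ is a monotone curve. We write $g_n\to\Gamma$ for Hausdorff convergence of graphs. In this case $g_n^{-1}$ converges to the transpose of $\Gamma$.

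If $\Gamma\cap(S^1\times\{y\})=[a,b]\times\{y\}$ with $a\ne b$, we call this set a \emph{horizontal step} with \emph{level} $y$. A \emph{vertical step at $x$} is defined by exchanging the coordinates. Exactly one of the following holds for a limit $g_n\to\Gamma$.
\begin{itemize}
\item $\Gamma$ is the graph of a homeomorphism, to which $g_n$ converges uniformly.
\item $\Gamma$ is a \emph{cross} $(\{x\}\times S^1)\cup(S^1\times\{y\})$, and $g_n\to y$ locally uniformly away from $x$.
\item $\Gamma$ has a horizontal or a vertical step.
\end{itemize}
Indeed, a horizontal or vertical segment of the lifted path has length at most one, and length one forces a cross by periodicity.

If $[a,b]\times\{y\}$ is a step, then $g_n\to y$ locally uniformly on $(a,b)$. By monotonicity, the fibers $\{x:(x,v)\in\Gamma\}$ tend to $b$ as $v\downarrow y$, and to $a$ as $v\uparrow y$. A vertical step at $b$, if there is one, has the form $\{b\}\times[y,y']$.

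\begin{rmk}\label{rmk:three}
If $f\ne\mathrm{id}$ has at least three fixed points, then every limit of a sequence of distinct positive powers of $f$ has a step. Indeed, the limit contains three points of the diagonal, while a cross contains at most two. It is not the graph of a homeomorphism, since the powers of $f$ collapse an arc.
\end{rmk}

The following lemma is the key to both Theorem~\ref{A} and Theorem~\ref{C}.

\begin{lem}\label{lem:key}
Suppose that each $g_n$ preserves a lamination $\Lambda$, that $g_n\to\Gamma$, and that $[a,b]\times\{y\}$ is a step of $\Gamma$. Suppose that $z_n=g_n^{-1}(y)$ converges to $z$, so that $z\in[a,b]$.
\begin{enumerate}
\item If $\Lambda$ has a rainbow at $y$, then $\{a,b\}$ is a leaf which is free at both ends.
\item If $\Lambda$ has a right wing at $y$, then there are leaves $\{z_n,b_n\}$ with $b_n\to b$ and $b_n\ne b$. In particular, if $z\ne b$, then $\{z,b\}$ is a leaf which is free at $b$.
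\item If $\Lambda$ encloses $b$ and $\Gamma$ has no vertical step at $b$, then $\Lambda$ has a right wing at $y$.
\end{enumerate}
Statements (2) and (3) also hold with $a$ and left wings in place of $b$ and right wings.
\end{lem}

\begin{proof}
Let $u_k\uparrow y$ and $v_k\downarrow y$. For fixed $k$, the sequence $g_n^{-1}(v_k)$ accumulates only on the fiber of $\Gamma$ over $v_k$, and these fibers tend to $b$. The same holds for $u_k$ and $a$. Hence, whenever $k_n\to\infty$ slowly enough,
\[
a_n:=g_n^{-1}(u_{k_n})\to a,\qquad b_n:=g_n^{-1}(v_{k_n})\to b .
\]
For each $n$, at most two values of $k_n$ give $a_n=a$ or $b_n=b$, and we avoid them. This proves (1) and (2).

For (3), there are leaves $\{x_k,x_k'\}$ with $x_k\in(a,b]$ and $x_k'\downarrow b$, where $x_k'\notin[a,b]$. Since there is no vertical step at $b$, we have $g_n(x_k)\to y$ for every $k$. Along a diagonal subsequence, $g_n(x_k')$ converges to a point $w_k$ for every $k$. As $(x_k',w_k)\in\Gamma$, we have $w_k\ne y$, and $w_k$ tends to $y$ from the right. The chords $\{y,w_k\}$ are limits of leaves, so a subsequence of them is a right wing.
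\end{proof}

\subsection{The proofs of Theorem~\ref{A} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $g_n\in\Aut(\mathcal C)$ converge to $\Gamma$. We first show that $\Gamma$ has no step. Otherwise, after passing to inverses and to a subsequence if necessary, there is a step $[a,b]\times\{y\}$, and there are limits $z=\lim g_n^{-1}(y)$ and $w=\lim g_n(b)$.

Two members enclose $y$. If both have rainbows at $y$, then $\{a,b\}$ is non-isolated in both, by Lemma~\ref{lem:key}. If both have wings, then $\{a,z\}$ or $\{z,b\}$ is non-isolated in both. So one has a rainbow, and the other, say $\Lambda_i$, has wings. Moreover $z\in(a,b)$, since otherwise $\{a,b\}$ is again non-isolated in both. We have shown that
\begin{equation}\label{eq:mixed}
z\in(a,b),\qquad \Lambda_i\text{ has wings at }y,\qquad \{a,z\},\{z,b\}\in\Lambda_i'.
\end{equation}
Since $\{z,b\}$ is free at $b$, the lamination $\Lambda_i$ does not enclose $b$.

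Suppose that there is no vertical step at $b$. Let $\Lambda_j$ enclose $b$, so that $j\ne i$. By Lemma~\ref{lem:key}(3),(2), we get $\{z,b\}\in\Lambda_j'$. This contradicts weak transversality.

Suppose that there is a vertical step $\{b\}\times[y,y']$. We apply \eqref{eq:mixed} to this step and the sequence $g_n^{-1}$. It gives $w\in(y,y')$ and a member $\Lambda_j$ with wings at $b$ such that $\{y,w\}\in\Lambda_j'$. Again $j\ne i$. But the leaves $g_n(\{z,b\})\in\Lambda_i'$ converge to $\{y,w\}$. So $\{y,w\}\in\Lambda_i'\cap\Lambda_j'$, a contradiction.

Thus no limit has a step. By Remark~\ref{rmk:three}, non-trivial elements of $\Aut(\mathcal C)$ have at most two fixed points. Lemma~\ref{lem:nearid}, applied to three disjoint arcs, shows that $\Aut(\mathcal C)$ is discrete. So distinct elements $g_n$ cannot converge to a homeomorphism, as $g_n^{-1}g_{n+1}$ would converge to the identity. Every limit of distinct elements is therefore a cross, and Theorem~\ref{thm:conv} applies.
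\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
Both collections are doubly enclosing, by Lemma~\ref{lem:basic}(1),(2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:char}]
If $G$ permutes the members of a doubly enclosing collection, then a subgroup of finite index is a convergence group. Hence so is $G$, and $G$ is Fuchsian.

Conversely, let $G$ be Fuchsian. If it is not a triangle group, then Theorem~\ref{thm:BK} provides a pants-like triple, which is doubly enclosing. If it is a triangle group with cusps, then the Epstein--Penner decomposition \cite{EP} is an invariant locally finite tessellation of $\HH^2$ by ideal polygons with vertices at cusp points. Its edges form a lamination $\Lambda$ with $\Lambda'=\emptyset$ which encloses every point. So $(\Lambda,\Lambda)$ is doubly enclosing.

Let $G$ be a cocompact triangle group. Choose a torsion-free normal subgroup $G_0$ of finite index, and put $S=\HH^2/G_0$ and $F=G/G_0$. Take three distinct minimal filling geodesic laminations on $S$, together with their $F$-images. Their lifts are very full. Distinct ones have disjoint endpoint sets, because asymptotic rays have the same accumulation set in $S$. So they form a doubly enclosing collection permuted by $G$.

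Finally, this group $G$ preserves no lamination. Such a lamination would descend to $S$ and carry a non-zero transverse measure, which can be averaged over $F$. By \cite{HM}, the corresponding measured foliation is the horizontal foliation of a unique holomorphic quadratic differential. This differential is $F$-invariant. It descends to a non-zero quadratic differential on the sphere $S/F$ with at most three poles, all simple, which is impossible.
\end{proof}

\section{Laminar groups which are not Fuchsian or Kleinian}\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{B}(1)]
Write $S^1=\RR/2n\ZZ$, and put $r_c(x)=2c-x$ for $c=0,\dots,n-1$. Choose an increasing homeomorphism of $[0,1]$ with no interior fixed point, and extend it to $f\in\Homeop(S^1)$ commuting with every $r_c$. Since $f$ has exactly $2n\ge4$ fixed points, $\langle f\rangle$ is not Fuchsian.

Let $H$ be generated by $f$ and the reflections $r_c$. Choose pairwise disjoint, countable, dense, $H$-invariant sets $X_0,\dots,X_{n-1}$ of non-integers. Let $O_c$ be the union of the integers and one $H$-orbit in $X_c$. This set is closed. Its complementary arcs have endpoints in $X_c$, and $\langle f\rangle$ permutes them freely.

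For each complementary arc $I$, we triangulate the convex hull of $\overline I$ by ideal triangles with vertex set $X_c\cap\overline I$. As in \cite{BK}, this is done by starting with the chord $\partial I$, enumerating $X_c\cap I$, and joining each new point to its two neighbors among the earlier ones. We make these choices $f$-equivariantly. Let $\Lambda_c$ consist of the edges of these triangulations and the parallel chords
\[
\{x,r_c(x)\},\qquad x\in O_c\setminus\{c,c+n\}.
\]
This is an $f$-invariant lamination whose gaps are triangles and quadrilaterals.

A leaf of $\Lambda_c$ either has its endpoints in $X_c$, or has integer endpoints with sum $2c$ modulo $2n$. Hence the $\Lambda_c$ are pairwise transverse. A non-integer is an endpoint of at most one of them. The integers $c$ and $c+n$ are not endpoints of $\Lambda_c$. So no point is an endpoint of all $n$ laminations.
\end{proof}

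\begin{proof}[Proof of Theorem~\ref{B}(2)]
Put $r=d-2\ge2$. Cut a closed hyperbolic surface $S$ of genus $r$ along $r-1$ separating geodesics into pieces $\Sigma_1,\dots,\Sigma_r$ of genus one. Let $\phi_j$ be a homeomorphism which is the identity outside the interior of $\Sigma_j$ and represents a pseudo-Anosov class of $\Sigma_j$.

Let $\lambda_j^+$ and $\lambda_j^-$ be the stable and unstable geodesic laminations of $\phi_j$; see \cite{CB}. They are distinct, and each half-leaf of either one is dense in it. The complementary regions of $\lambda_j^\pm$ in $\Sigma_j$ are ideal polygons and, for each boundary geodesic $\gamma$, one collar of $\gamma$ with finitely many spikes.

Fix a lift $\tilde\gamma$ of $\gamma$. The spikes of the adjacent lifted collar for $\lambda_j^+$ form a monotone bi-infinite sequence in $S^1$. The lift of $\phi_j$ which fixes $\tilde\gamma$ pointwise shifts this sequence. Composing $\phi_j$ with a Dehn twist about $\gamma$, supported in $\Sigma_j$, changes the shift by plus or minus the number of spikes of the collar. So, after replacing $\phi_j$ by a power and composing with such twists, we may assume that the shift is zero for every $\gamma\subset\partial\Sigma_j$. The lift then has fixed points in the open arc cut off by $\tilde\gamma$ on this side. Hence it also fixes the corresponding spikes for $\lambda_j^-$. On the other side of $\tilde\gamma$, it is the identity on the adjacent lifted piece, so it fixes the spikes there too.

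Each cutting geodesic is the core of an annular complementary region of $\bigcup_j\lambda_j^\pm$. In each such annulus, add one simple geodesic joining two spikes on opposite sides of the core. This cuts the annulus into a finite-sided ideal polygon. Call the resulting laminations $\mu^\pm$. Their lifts $\Lambda^\pm$ are very full. By the previous paragraph, each added geodesic has a lift whose endpoints are fixed by a lift of $\phi_j$. So the boundary maps of all lifts of all $\phi_j$ preserve both $\Lambda^+$ and $\Lambda^-$.

A half-leaf of $\mu^+$ accumulates exactly on some $\lambda_j^+$, and a half-leaf of $\mu^-$ accumulates exactly on some $\lambda_k^-$. These sets differ, so $E(\Lambda^+)\cap E(\Lambda^-)=\emptyset$.

The homeomorphisms $\phi_j$ commute, and they generate a group $\ZZ^r$ which injects into the mapping class group. Let $G$ be the group of all lifts of its elements to $\HH^2$. There is an exact sequence
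\[
1\to\pi_1(S)\to G\to\ZZ^r\to1,
\]
and $G$ is the fundamental group of an $S$-bundle over the $r$-torus. This is a closed aspherical $d$-manifold. An element acting trivially on $S^1$ centralizes $\pi_1(S)$, so it is trivial. The action is minimal since that of $\pi_1(S)$ is. Finally, $G$ is torsion-free of cohomological dimension $d\ge4$, whereas a torsion-free Kleinian group has cohomological dimension at most $3$.
\end{proof}

\begin{rmk}
The lift of $\phi_j$ used above fixes a Cantor set, so it is wild. In particular, the description of the elements of pants-like $\COL_2$ groups in the arXiv version of \cite{Baik} needs further hypotheses, such as those under which it is restated in \cite{ABS}.
\end{rmk}

\section{Laminar groups with two laminations and no wild elements}\label{sec:pairs}

Throughout this section, $(\Lambda_1,\Lambda_2)$ is an admissible pair, and $G\le\Aut(\Lambda_1,\Lambda_2)$ has no wild element. We write $\{i,j\}=\{1,2\}$, and $S_i$ is the set of points cleanly enclosed by $\Lambda_i$. It is $G$-invariant and disjoint from $E(\Lambda_i')$.

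\subsection{Staircases}

\begin{lem}\label{lem:step}
Let $g_n\in G$ converge to a curve with a step $[a,b]\times\{y\}$. Then $y\in S_i$ for exactly one $i$. The chord $\{a,b\}$ is a leaf of $\Lambda_i$ which is free at both ends, the points $a,b$ belong to $S_j$, and there are vertical steps at $a$ and at $b$.
\end{lem}

\begin{proof}
We pass to a subsequence and use the notation of Lemma~\ref{lem:key} and its proof. By that lemma and weak transversality, $y$ cannot have wings in both laminations. So $y\in S_i$ for some $i$. If $\Lambda_i$ has a rainbow at $y$, then $\{a,b\}$ is a leaf which is free at both ends.

Suppose that $\Lambda_i$ has wings at $y$. Then $z\in E(\Lambda_i')$, while $z_n\in S_i$. So $z_n\ne z$. If $z\in(a,b)$, then for large $n$ either $\{a_n,z_n\}$ crosses the leaf $\{z,b\}$, or $\{z_n,b_n\}$ crosses the leaf $\{a,z\}$. Hence $z\in\{a,b\}$. The leaves $\{z_n,b_n\}$ or $\{a_n,z_n\}$ then show that $\{a,b\}$ is a leaf which is free at both ends.

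Weak transversality now implies that $i$ is unique. As $\Lambda_i$ encloses neither $a$ nor $b$, both points are in $S_j$.

Suppose that there is no vertical step at $b$. Then $\Lambda_j$ has a right wing $\{y,v_k\}$ at $y$. Since $b\notin E(\Lambda_j')$, Lemma~\ref{lem:key}(2) forces $z=b$. A subsequence of $g_n^{-1}(v_1)$ converges to a point $x$, and $x\ne b$ because there is no vertical step at $b$. So $g_n^{-1}(\{y,v_1\})$ converges to a leaf $\{b,x\}$ of $\Lambda_j$. This leaf is isolated, so $z_n=b$ for large $n$. Then $b\in S_i$, a contradiction. The argument for $a$ is symmetric.
\end{proof}

\begin{defn}
A \emph{chain} in $\Lambda_i$ is a set of at least two points $a_k$, indexed by a finite cyclic group or by $\ZZ$, with the following properties. Each $\{a_k,a_{k+1}\}$ is a leaf of $\Lambda_i$ which is free at both ends. The arcs $[a_k,a_{k+1}]$ have disjoint interiors and cover $S^1$, except for one \emph{limit point} in the infinite case.

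A monotone curve is a \emph{staircase of type $i$} if its steps are $[a_k,a_{k+1}]\times\{y_k\}$ and $\{a_k\}\times[y_{k-1},y_k]$, where the \emph{jumps} $a_k\in S_j$ form a chain in $\Lambda_i$, and the levels $y_k\in S_i$ form a chain in $\Lambda_j$.
\end{defn}

The levels of a staircase of type $i$ are not in $S_j$, so the type is well defined. Transposition exchanges the two types. For a chain with at least three points, Lemma~\ref{lem:basic}(3) gives:
\begin{equation}\label{eq:extreme}
\{a_{k-1},a_k\}\text{ and }\{a_k,a_{k+1}\}\text{ are the two outermost leaves of $\Lambda_i$ ending at }a_k.
\end{equation}
Hence two such chains in $\Lambda_i$ are equal or disjoint.

\begin{prop}\label{prop:stair}
If a sequence of distinct elements $g_n\in G$ converges to a curve with a step, then this curve is a staircase.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:step} alternately to $g_n$ and $g_n^{-1}$. We obtain consecutive steps with jumps $a_k\in S_j$ and levels $y_k\in S_i$, for $k\in\ZZ$. Their chords are leaves of the required laminations and are free at both ends. If this sequence of steps is periodic, we are done. Otherwise the $a_k$ are distinct, and converge to points $x_\pm$ as $k\to\pm\infty$. The $y_k$ are distinct too, and \eqref{eq:extreme} still holds. We show that $x_+=x_-$. The same argument for $g_n^{-1}$ then treats the levels.

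For $u$ slightly to the left of $y_k$ and $v$ slightly to the right, we have $g_n^{-1}(u)\to a_k$ and $g_n^{-1}(v)\to a_{k+1}$. Recall that $\Lambda_i$ encloses $y_k$. So, after passing to a subsequence, we can choose pairwise disjoint leaf intervals $I_0,I_1,I_2$ of $\Lambda_i$, each of the form $(u,v)$, $(u,y_k)$ or $(y_k,v)$, such that $g_n^{-1}(I_k)$ converges to a non-degenerate subarc of $[a_k,a_{k+1}]$. The leaf of $g_n^{-1}(I_k)$ crosses neither $\{a_{k-1},a_k\}$ nor $\{a_{k+1},a_{k+2}\}$. Hence $g_n^{-1}(I_k)\subset(a_k,a_{k+1})$ for large $n$.

Therefore $g_n$ maps the median gap $Q$ of $(a_0,a_1),(a_1,a_2),(a_2,a_3)$ to the median gap $Q'$ of $I_0,I_1,I_2$. The interval of $Q$ containing $(a_1,a_2)$ begins at $a_1$, and $g_n$ maps it to the interval of $Q'$ containing $I_1$. So $g_n(a_1)$ is eventually constant. For large $m\ne n$, the non-trivial element $g_m^{-1}g_n$ fixes $a_1$, and hence every $a_k$, by \eqref{eq:extreme}. It is not wild, so $x_+=x_-$.
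\end{proof}

\begin{cor}\label{cor:discrete}
The group $G$ is discrete in $\Homeop(S^1)$. In particular, it is countable.
\end{cor}

\begin{proof}
Suppose that non-trivial elements $f_n$ converge to the identity. By Lemma~\ref{lem:nearid}, Remark~\ref{rmk:three} and Proposition~\ref{prop:stair}, the powers of $f_n$ accumulate on a staircase when $n$ is large. So $\Lambda_1$ contains a chain $C_n$ such that, on each of its open arcs, a sequence of powers of $f_n$ converges to a constant. Each of these arcs contains at most one fixed point of $f_n$.

In particular, $\Lambda_1$ has a leaf $\{a,b\}$ which is free at both ends. Fix it, and take $n$ so large that $f_n$ has two fixed points in each of $(a,b)$ and $(b,a)$. A leaf close to $\{a,b\}$ cannot lie under an arc of $C_n$, so its endpoints are in $\overline{C_n}$. Thus both $a$ and $b$ are accumulation points of $\overline{C_n}$. But this set has at most one accumulation point.
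\end{proof}

\subsection{The action on the disk}
Planes have been built from pairs of laminations by collapsing gaps; see \cite{BJK,BBM}. Here we keep the gaps and extend the action piecewise affinely.

\begin{prop}\label{prop:disk}
The action of $G$ extends to an action on $D$ by homeomorphisms, in which each $g$ maps the segment of a leaf $\ell\in\Lambda_1\cup\Lambda_2$ onto that of $g(\ell)$.
\end{prop}

\begin{proof}
Let $V$ be the union of $S^1$ and the set of points where a leaf of $\Lambda_1$ crosses a leaf of $\Lambda_2$. The group $G$ acts on $V$. We claim that $V$ is closed and that each $g\in G$ is continuous on $V$. Let crossing points $\ell_n\cap m_n$ converge to $p$. If the length of $\ell_n$ or of $m_n$ tends to zero, then $p\in S^1$ and the images converge to $g(p)$. Otherwise we may assume that $\ell_n\to\ell$ and $m_n\to m$. If $\ell=m$, then by weak transversality one of the two sequences is eventually equal to this common leaf, which crosses no leaf. So $\ell\ne m$. Then $p=\ell\cap m\in V$, and the images converge to $g(\ell)\cap g(m)=g(p)$.

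A \emph{cell} is a non-empty set $C=A_1\cap A_2$, where $A_i$ is a leaf or a gap of $\Lambda_i$. It is compact and convex, and its set of extreme points is $C\cap V$. We claim that this set is finite. We may assume that both $A_i$ are gaps. Only finitely many sides of a gap meet a given compact subset of $P$, so $C\cap V$ does not accumulate in $P$. At a point $y\in C\cap S^1$ neither lamination has a rainbow, so some $\Lambda_i$ has wings. Then $y$ is an isolated vertex of $A_i$. The points of $C\cap V$ near $y$ lie on the two sides of $A_i$ at $y$, and each side contains at most two of them. This proves the claim.

Thus cells are points, segments or convex polygons, and two cells that meet do so in a common face. An element $g$ maps the vertices of $A_1\cap A_2$ bijectively to those of $g(A_1)\cap g(A_2)$. It preserves adjacency, since the edges lie on sides of the $A_i$. We extend $g$ simplicially over the barycentric subdivision of each cell, taking the average of the vertices as the barycenter. This defines an action on $D$ by bijections.

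For continuity, let $p_n\to p$. It suffices to treat the case where the $p_n$ lie in distinct cells $C_n$ which converge to a compact convex set $C$. This set has empty interior. If $C=\{p\}$, then $g(p_n)\to g(p)$ by continuity on $V$. Otherwise $C$ is a segment with ends $u,v\in V$. No leaf strictly separates $u$ from $v$, since it would cut $C_n$. So $C\cap V=\{u,v\}$, and $C$ lies in a cell. It misses the interior of every two-dimensional cell, since the $C_n$ are distinct. Hence $C$ is a one-dimensional cell, and $g$ is affine on it.

Now $p_n$ is a convex combination of the vertices of $C_n$ in such a way that $g(p_n)$ is the same combination of their images. These vertices accumulate only at $u$ and $v$. Continuity on $V$ gives $g(p_n)\to g(p)$.
\end{proof}

For a compact set $K\subset P$, put $G_K=\{g\in G:g(K)\cap K\ne\emptyset\}$. Let $L_K$ be the compact set of limit curves of sequences of distinct elements of $G_K$.

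\begin{lem}\label{lem:recurrent}
Every element of $L_K$ is a staircase. For each $i$, the staircases of type $i$ form a closed subset of $L_K$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:stair} and Corollary~\ref{cor:discrete}, the first assertion only requires us to exclude crosses. Suppose that $g_n\to y$ away from $x$, and that $p_n,g_n(p_n)\in K$. We may assume that $g_n(x)\to w$ and $g_n^{-1}(y)\to z$. If there were a rainbow at $x$, then one of its leaves would separate $x$ from $K$, and $g_n(K)$ would converge to $y$. So some $\Lambda_i$ has wings at $x$.

Choose leaves $\{u,x\}$ and $\{x,v\}$ of these wings so short that $K$ lies between them. The images of the region between them converge to the segment from $w$ to $y$. This segment meets $K$, so $w\ne y$. It is the limit of the images of two distinct leaves, so $\{w,y\}\in\Lambda_i'$. This holds for every $i$ such that $\Lambda_i$ has wings at $x$. Hence there is only one such $i$, and $x\in S_i$.

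The same argument for $g_n^{-1}$ shows that $z\ne x$ and that $\{z,x\}$ is a non-isolated leaf of one of the laminations. As $x\in S_i$, it belongs to $\Lambda_j'$. Its images under $g_n$ converge to $\{y,w\}$. So $\{y,w\}\in\Lambda_i'\cap\Lambda_j'$, a contradiction.

Now suppose that staircases $\Gamma_m$ of type $i$ converge to a staircase of type $j$. Take two distinct jumps $a,b\in S_i$ of the limit. The chain $C_m$ of jumps of $\Gamma_m$ is a chain in $\Lambda_i$, so it contains neither $a$ nor $b$. It contains points tending to $a$ and points tending to $b$, because the limit has vertical steps there.

Choose an arc $(u,v)\ni a$ with $b\notin[u,v]$, such that $\Lambda_i$ contains $\{u,v\}$, or contains both $\{u,a\}$ and $\{a,v\}$. For large $m$, a finite path of consecutive leaves of $C_m$ joins a point near $a$ to a point near $b$. It must pass through $u$ or $v$. Thus $C_m$ has at least three points, and by \eqref{eq:extreme} there are at most two possibilities for it. Along a subsequence it is a fixed chain. Both $a$ and $b$ are then its limit point, which is absurd.
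\end{proof}

\begin{prop}\label{prop:proper}
There is an open set $U\subset P\times\RR$, homeomorphic to $P\times\RR$ compatibly with the projection $\pi\colon U\to P$, on which $G$ acts properly discontinuously. The map $\pi$ is equivariant, and $G$ maps fibers to fibers by translations.
\end{prop}

\begin{proof}
Exhaust $P$ by concentric closed disks $K_1\subset K_2\subset\cdots$, and put $K_0=\emptyset$. By Lemma~\ref{lem:recurrent}, there is a subset $A_m\subset G_{K_m}$ which accumulates only on staircases of type $1$, while $G_{K_m}\setminus A_m$ accumulates only on staircases of type $2$. Put
\[
A=\bigcup_{m\ge1}\,(A_m\setminus G_{K_{m-1}}).
\]
For every compact $K$, the set $G_K\cap A$ accumulates only on type $1$, and $G_K\setminus A$ only on type $2$.

We check the hypotheses of Lemma~\ref{lem:susp}. Multiplication by a fixed element on either side preserves the type of a limit, and inversion changes it. This gives (A1) and (A2).

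If (A3) fails, we may assume that $h_n\to\Gamma$ and $g_n\to\Gamma'$, both of type $1$, and that $g_nh_n\in G_K\setminus A$. Choose a level $y$ of $\Gamma$ which is not the limit point of the jumps of $\Gamma'$. Since $y\notin S_2$, it is not a jump of $\Gamma'$. So $g_n$ converges near $y$ to a constant $y'\in S_1$. Hence $g_nh_n\to y'$ on an open arc. In particular, $g_nh_n$ has no constant subsequence, and its limit staircases have the level $y'\in S_1$. They are of type $1$, a contradiction.
\end{proof}

\subsection{The proof of Theorem~\ref{C}}

\begin{lem}\label{lem:Z2}
A subgroup $H\cong\ZZ^2$ of $G$ preserves infinite chains $C_1$ in $\Lambda_1$ and $C_2$ in $\Lambda_2$ whose points alternate. It shifts both chains non-trivially.
\end{lem}

\begin{proof}
Since $H$ is not Fuchsian, some sequence of distinct elements $g_n\in H$ converges to a curve $\Gamma$ which is not a cross. Then $\Gamma$ is a staircase, say of type $i$. As $hg_nh^{-1}=g_n$ for $h\in H$, the group $H$ preserves the chain of jumps $a_k$ and the chain of levels $y_k$.

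Write $g_n(a_k)=a_{k+s_n}$. Along a subsequence, $s_n$ is a constant $s$, since otherwise all levels would equal the limit point of the jumps. So $y_k\in[a_{k+s},a_{k+s+1}]$. As $y_k\in S_i$ is not a jump, the two chains alternate.

The subgroup of $H$ fixing one chain pointwise also fixes the other, so it fixes a point $p\in P$ where their leaves cross. It acts properly discontinuously by translations on $\pi^{-1}(p)$, so it is cyclic. It therefore has infinite index in $H$, and the lemma follows.
\end{proof}

We use two theorems on $3$-manifolds. The first is the relative core theorem \cite{McC}. A connected $3$-manifold with finitely generated fundamental group and compact boundary has a compact connected submanifold which contains the boundary and whose inclusion is a $\pi_1$-isomorphism.

The second is the hyperbolization theorem of Thurston and Perelman; see \cite{Kap,MoT}. Let $N$ be a compact orientable irreducible $3$-manifold with infinite fundamental group, in which every subgroup $\ZZ^2$ is conjugate into a boundary torus. Then the interior of $N$ has a complete hyperbolic metric, unless $N$ is the twisted interval bundle over the Klein bottle.

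\begin{proof}[Proof of Theorem~\ref{C}]
The first assertion follows from Proposition~\ref{prop:proper}. Suppose that $G$ is finitely generated, torsion-free and non-trivial. Then $M=U/G$ is an orientable $3$-manifold with $\pi_1(M)=G$. It is covered by $\RR^3$, so it is irreducible.

Let $H\cong\ZZ^2$ be a subgroup, and take $C_1,C_2$ from Lemma~\ref{lem:Z2}. The intersection of their closed convex hulls is a convex disk which meets $S^1$ only at their common limit point. Let $B$ be its intersection with $P$. This is a topological closed half-plane, whose frontier in $P$ is a polygonal line $L$.

Two distinct infinite chains in $\Lambda_i$ are disjoint, by \eqref{eq:extreme}. As their leaves do not cross, each lies in one open arc of the other. Their closed convex hulls are then disjoint in $P$. Consequently any two regions $B$ arising in this way are equal or disjoint. This applies in particular to the translates of $B$.

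Let $H'\ge H$ be the stabilizer of $B$. The surface $T=\pi^{-1}(L)/H'$ has a fundamental group containing $\ZZ^2$, so it is closed. It is embedded in $M$, locally flat and two-sided. Hence it is a torus, and $H'\cong\ZZ^2$. The interior of $\pi^{-1}(B)$ is a component of the complement of the preimage of $T$. Its image $O$ is therefore a component of $M\setminus T$, and $\pi_1(T)\to\pi_1(O\cup T)$ is an isomorphism. Different $G$-orbits of regions $B$ give sets $O$ with disjoint closures.

Removing $k$ of these sets $O$ leaves a manifold with fundamental group $G$ and with $k$ boundary tori. It has a compact core containing these tori. The first Betti number of a compact orientable $3$-manifold is at least the total genus of its boundary, so $k\le b_1(G)$. Hence there are only finitely many sets $O$. We remove all of them, and take a compact core $N$ containing their boundary tori. Since $M$ is irreducible, we may fill the boundary spheres of $N$ and assume that $N$ is irreducible. By construction, every subgroup $\ZZ^2$ of $\pi_1(N)=G$ is conjugate into a boundary torus.

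It remains to exclude the Klein bottle group. Suppose that $H\cong\ZZ^2$ is normal in $G$. For $g\in G$, the chain $g(C_i)$ is $H$-invariant. It cannot lie in one open arc of $C_i$, because $H$ shifts these arcs. So $g(C_i)=C_i$ for both $i$, and $G=H'\cong\ZZ^2$. Thus the hyperbolization theorem applies to $N$, and $G$ is isomorphic to a Kleinian group.
\end{proof}

\section{Appendix}

We prove the lemma used in Proposition~\ref{prop:proper}. The construction is a weighted version of the classical cocycle of an almost invariant set. The notation $G_K$ is as in Section~\ref{sec:pairs}.

\begin{lem}\label{lem:susp}
Let a countable group $G$ act on a plane $P$ by homeomorphisms. Suppose that a subset $A\subset G$ satisfies the following for every compact $K\subset P$.
\begin{enumerate}
\item[(A1)] For each $g\in G$, we have $1_A(gh)=1_A(h)=1_A(hg)$ for all but finitely many $h\in G_K$.
\item[(A2)] For all but finitely many $h\in G_K$, exactly one of $h,h^{-1}$ is in $A$.
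\item[(A3)] If $g_n$ and $h_n$ are each a sequence of distinct elements of $A\cap G_K$, and $g_nh_n\in G_K$, then $g_nh_n\in A$ for large $n$.
\end{enumerate}
Then there is an action $g(p,t)=(gp,t+c(g,p))$ on $P\times\RR$ by homeomorphisms which is properly discontinuous on an invariant open set $U$. Moreover, $U$ is homeomorphic to $P\times\RR$ compatibly with the projection to $P$.
\end{lem}

\begin{proof}
Choose compact sets $K_1\subset K_2\subset\cdots$ whose interiors cover $P$. Choose compactly supported continuous functions $\varphi_k\colon P\to[0,1]$ with $\varphi_k>0$ on $K_k$. Put
\[
c_k^+(g,p)=\sum_{h\notin A,\ gh\in A}\varphi_k(h^{-1}p),\qquad
c_k^-(g,p)=\sum_{h\in A,\ gh\notin A}\varphi_k(h^{-1}p).
\]
For fixed $g$, these sums are locally finite by (A1). So they are continuous in $p$.

Fix $k$ and a compact set $K$. We claim that, for all but finitely many $g\in A$,
\begin{equation}\label{eq:vanish}
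c_k^-(g,p)=0\quad\text{whenever }p,gp\in K.
\end{equation}
Otherwise there are distinct $g_n\in A$, and elements $h_n\in A$ with $g_nh_n\notin A$, such that $g_n,h_n,g_nh_n\in G_{K'}$ for $K'=K\cup\operatorname{supp}\varphi_k$. A constant subsequence of $h_n$ contradicts (A1), and a subsequence of distinct elements contradicts (A3).

In particular, $c_k^-$ is bounded on $\{(g,p):g\in A,\ p,gp\in K_k\}$. Enumerate $G$. Choose $0<\epsilon_k\le2^{-k}$ such that $\epsilon_kc_k^-\le2^{-k}$ on this set, and such that $\epsilon_kc_k^\pm(g,p)\le2^{-k}$ for $p\in K_k$ and the first $k$ elements $g$. Define
\[
\varphi=\sum_k\epsilon_k\varphi_k>0,\qquad c^\pm=\sum_k\epsilon_kc_k^\pm .
\]
These functions are continuous in $p$. The series
\[
c(g,p):=c^+(g,p)-c^-(g,p)=\sum_{h\in G}\varphi(h^{-1}p)\bigl(1_A(gh)-1_A(h)\bigr)
\]
converges absolutely. A change of variable gives $c(gg',p)=c(g,g'p)+c(g',p)$. So the formula in the statement defines an action.

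Consider the lower semicontinuous functions with values in $[0,\infty]$
\[
\alpha(p)=\sum_{h\notin A}\varphi(h^{-1}p),\qquad \beta(p)=\sum_{h\in A}\varphi(h^{-1}p).
\]
They satisfy $\alpha+\beta>0$, $\alpha(gp)=\alpha(p)-c(g,p)$ and $\beta(gp)=\beta(p)+c(g,p)$. Hence
\[
U=\{(p,t):-\alpha(p)<t<\beta(p)\}
\]
is an invariant open set whose fibers are non-empty intervals. A partition of unity gives a continuous section of $U\to P$. Flowing this section along a complete nowhere vanishing vertical vector field on $U$ gives a homeomorphism $P\times\RR\to U$ over $P$.

Suppose that the action on $U$ is not properly discontinuous. Then there are distinct $g_n$ and points $(p_n,t_n)\to(p,t)\in U$ such that $g_n(p_n,t_n)\to(q,s)\in U$. All $g_n$ lie in one set $G_K$. By (A2), after passing to a subsequence and to inverses if necessary, we may assume that $g_n\in A$. By \eqref{eq:vanish}, the choice of $\epsilon_k$ and dominated convergence, $c^-(g_n,p_n)\to0$.

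We next estimate $c^+(g_n,p_n)$, which is the sum of $\varphi(h^{-1}p_n)$ over all $h\notin A$ with $g_nh\in A$. By (A1), each fixed $h\notin A$ occurs for large $n$, and its term tends to $\varphi(h^{-1}p)$. By (A1) and (A2), for each fixed $h'\in A$ the element $h=g_n^{-1}h'$ occurs for large $n$, and its term tends to $\varphi(h'^{-1}q)$. Any finitely many of these elements are distinct for large $n$. Therefore
\[
s-t=\lim_{n\to\infty}c(g_n,p_n)\ge\alpha(p)+\beta(q).
\]
This contradicts $-t<\alpha(p)$ and $s<\beta(q)$.
\end{proof}

\end{document}
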